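# Moving discrete breathers with irrational velocity in a β-FPU lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that long β-FPU rings carry exact moving breathers whose period-wise velocity is irrational. Almost every velocity between $0$ and $4\pi/(4+\pi)\approx1.76$ is attained on every sufficiently long even ring, for a set of internal frequencies of positive measure. The breathers are quasi-periodic in time and linearly stable. They have a small hyperbolic-secant core, and their wings can be made smaller than any prescribed negative power of the ring length. The proof combines a normal form, a transversality estimate for resonances with phonons, and a KAM iteration whose losses are polynomial in the number of particles.

## 1. Introduction

Nonlinear lattices support spatially localized oscillations known as discrete breathers [1]. In the β-FPU lattice, stationary breathers were found by Sievers and Takeno [2] and by Page [3]. Moving breathers are harder to construct. Their velocity introduces a second frequency, and combinations of the two frequencies resonate with phonons.

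Flach and Kladko [4] described a moving breather by a profile depending on $n-ct$ and $\omega t$, and distinguished commensurate from incommensurate motion. Kastner and Sepulchre [5] obtained approximate solutions of this form in the FPU chain. In the commensurate case the breather advances $r$ sites in $s$ internal periods and is a fixed point of a return map. Yoshimura and Doi [6] computed such breathers, mainly for $r=1$. Duran, Cuevas-Maraver, Kevrekidis and Vainchtein [7] extended the computations to $r>1$ and studied resonances and Floquet stability numerically. They left open the existence of breathers whose period-wise velocity is real rather than rational.

The closest rigorous result is due to Iooss and James [8]. For even hardening FPU potentials, they constructed small travelling breathers with exponentially small periodic tails when the breather period is twice the inverse velocity. James and Sire [9] treated a commensurate Klein–Gordon problem. Moving pulses without tails are known in modified lattices [10, 11]. KAM theory has produced tori of the FPU ring in the low-energy limit at fixed length [12], as well as pinned quasi-periodic breathers in weakly coupled lattices [13]. To our knowledge, no earlier result gives an incommensurate moving breather in the β-FPU lattice.

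Here we answer the question of [7] for small amplitudes on long rings, and we prove that the resulting breathers are linearly stable. An incommensurate breather fills a two-dimensional elliptic torus, so small divisors appear. Its width must also be much smaller than the ring, so the dimension grows as the amplitude decreases. The main new step is to show that, for velocities below $4\pi/(4+\pi)$, resonances with one or two phonons are crossed transversally as the velocity varies. The idea of splitting off a continuously translation-invariant part of a lattice Hamiltonian appears in [10] and in the work of Bernier and Faou [14].

Section 2 states the result. Section 3 constructs an approximate breather, and Sec. 4 analyzes its spectrum and resonances. Section 5 completes the proof, and Sec. 6 lists the remaining questions. The KAM iteration is carried out in the Appendix.

## 2. Problem formulation

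Let $N$ be even, $q_{n+N}=q_n$ and $u_n=q_{n+1}-q_n$. After scaling $\beta>0$ to one, the Hamiltonian and the equations of motion are

$$H=\sum_{n=1}^N\Big(\frac{p_n^2}{2}+\frac{u_n^2}{2}+\frac{u_n^4}{4}\Big),\qquad \ddot q_n=u_n+u_n^3-u_{n-1}-u_{n-1}^3. \tag{1}$$

We seek solutions

$$q_n(t)=(-1)^nQ(n-ct,\omega t),\qquad u_n(t)=(-1)^nU(n-ct,\omega t), \tag{2}$$

where $Q(x,\theta)$ and $U(x,\theta)$ have period $N$ in $x$ and $2\pi$ in $\theta$. The period-wise velocity is $V=2\pi c/\omega$. If $V=r/s$, then (2) gives $q_n(t+2\pi s/\omega)=(-1)^rq_{n-r}(t)$, which is the definition used in [6, 7].

Put $V_*=4\pi/(4+\pi)$. Each $V\in(0,V_*)$ determines a unique $a\in(0,\pi/4)$ through $V=\pi/(a+\cot a)$. Define

$$k=\pi-2a,\qquad \nu=2\cos a,\qquad c_0=\sin a,\qquad \omega_0=\nu+c_0(\pi-k).$$

We parametrize the frequency and the velocity by $(V,\varepsilon)$:

$$\omega=(1+\varepsilon^2/8)\,\omega_0,\qquad c=(1+\varepsilon^2/8)\,c_0. \tag{3}$$

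**Theorem.** Fix a compact interval $\mathcal I\subset(0,V_*)$, a number $0<\eta<1/4$ and an integer $b\ge4$. Let

$$\mathcal P_N=\mathcal I\times[N^{-1+\eta},N^{-1/2-\eta}].$$

For every sufficiently large even $N$ there is a compact set $\mathcal G_N\subset\mathcal P_N$, with $\operatorname{meas}(\mathcal P_N\setminus\mathcal G_N)\le N^{-b}$, such that the following hold for $(V,\varepsilon)\in\mathcal G_N$.

1. *Existence.* $V$ is irrational, and (1) has a solution (2) with real-analytic $Q$ and with $\omega,c$ given by (3).
2. *Core.* Uniformly in $|x|\le N/2$, in $\theta$ and in the parameters, as $N\to\infty$,
$$U(x,\theta)=\sqrt{2/3}\;\varepsilon\operatorname{sech}(\varepsilon x)\cos(\theta+2ax)+o(\varepsilon).$$
3. *Wings.* For $|x|\le N/2$ we have $|U(x,\theta)|\le C\varepsilon(1+\varepsilon|x|)^{-b}$, with $C=C(\mathcal I,\eta,b)$.
4. *Stability.* Every solution of (1) linearized about the breather is $O(1+|t|)$. In particular, all Lyapunov exponents vanish.

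The core has width $1/\varepsilon\le N^{1-\eta}$. For $N/4\le|x|\le N/2$, the wings are smaller than the core by a factor $O(N^{-\eta b})$.

**Corollary.** For almost every $V\in(0,V_*)$ and every even $N\ge N_0(V)$, such breathers with period-wise velocity $V$ exist for all $\varepsilon\in[N^{-1+\eta},N^{-1/2-\eta}]$ outside a set of measure at most $N^{-2}$.

*Proof.* By Fubini's theorem, the velocities in $\mathcal I$ for which the exceptional set is larger have measure at most $N^{-2}$. Apply the Borel–Cantelli lemma and exhaust $(0,V_*)$ by compact intervals. ∎

In Secs. 3–5, $N$ is large and all estimates are uniform in $\mathcal P_N$. Constants $C$ may depend on $\mathcal I,\eta,b$ and on the order $K$ of the normal form. Exponents in bounds of the form $N^{\pm C}$ are absolute.

## 3. Analytical methods

### 3.1 Normal modes and resonances

The center of mass moves freely, so we impose $\sum q_n=\sum p_n=0$. The dispersion relation is $\Omega(\kappa)=2|\sin(\kappa/2)|$. Thus $\nu=\Omega(k)>\sqrt2$ and $c_0=\Omega'(k)<0.71$.

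Fix $0<\delta<1/4$ with $\delta<\cos a-\sin a$ on $\mathcal I$, and label the modes by

$$\Gamma=\Big(\tfrac{2\pi}{N}\mathbb Z\cap[\delta,2\pi+\delta)\Big)\setminus\{2\pi\}.$$

Complex mode amplitudes can be normalized so that

$$u_n=\sum_{\kappa\in\Gamma}\sqrt{\Omega(\kappa)/2}\,\big(z_\kappa e^{i\kappa n}+\bar z_\kappa e^{-i\kappa n}\big),\qquad i\dot z_\kappa=\frac{\partial h}{\partial\bar z_\kappa}.$$

Here $h=H/N=h_2+h_4$. Writing $z^{+1}=z$ and $z^{-1}=\bar z$, we have

$$h_2=\sum\Omega(\kappa)|z_\kappa|^2,\qquad h_4=\frac1{16}\sum_{\sum\sigma_i\kappa_i\in2\pi\mathbb Z}\ \prod_{i=1}^4\sqrt{\Omega(\kappa_i)}\,z_{\kappa_i}^{\sigma_i}.$$

The functions $M=\sum|z_\kappa|^2$ and $P=\sum(\kappa-\pi)|z_\kappa|^2$ generate the action

$$z_\kappa\mapsto e^{-i(\varphi+(\kappa-\pi)X)}z_\kappa. \tag{4}$$

The elements $(\varphi,X)=(\pi,0)$ and $(0,1)$ are the *lattice symmetries* $q_n\mapsto-q_n$ and $q_n\mapsto-q_{n-1}$. They preserve $h$.

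The detuning of a phonon in the frame of the breather is

$$d_0(\kappa)=\omega_0+c_0(\kappa-\pi)-\Omega(\kappa)=\nu+c_0(\kappa-k)-\Omega(\kappa).$$

On $[\delta,2\pi+\delta)$ we have $d_0\asymp(\kappa-k)^2$. This follows from strict concavity of $\Omega$ on $[0,2\pi]$ and from $d_0\ge\nu-\delta$ beyond $2\pi$.

For $l=(j,n)\in\mathbb Z^2$, $\sigma_1,\sigma_2\in\{0,\pm1\}$ and $\kappa_1,\kappa_2\in\Gamma$, set

$$\Delta=2j\omega_0+2\pi nc_0+\sigma_1d_0(\kappa_1)+\sigma_2d_0(\kappa_2),$$

$$\xi=2j(\pi-k)+2\pi n+\sigma_1(\kappa_1-k)+\sigma_2(\kappa_2-k).$$

The frequency mismatch $\Delta$ has derivative $\xi$ with respect to $c_0$.

**Lemma 1.** There is $0<\gamma<1$ with the following property. For each $l\ne0$ there is a sign $e=e(l,\sigma_1,\sigma_2)$ such that $|\Delta|\le\gamma/N$ implies $e\xi\ge\gamma$.

*Proof.* Write $\Omega_i=\Omega(\kappa_i)$. Then

$$\Delta=c_0\xi+\big[(2j+\sigma_1+\sigma_2)\nu-\sigma_1\Omega_1-\sigma_2\Omega_2\big]. \tag{5}$$

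Up to order and an overall sign, $\sigma=(\sigma_1,\sigma_2)$ is $(0,0)$, $(1,0)$, $(1,-1)$ or $(1,1)$. We take $\gamma$ small and consider five cases.

(a) *$j\ne0$, other than $j=-1$ with $\sigma=(1,1)$.* The bracket in (5) has the sign of $j$ and modulus at least $2\nu-2>0.8$. Take $e=-\operatorname{sign}j$.

(b) *$j=-1$ and $\sigma=(1,1)$.* Here $\xi\equiv\kappa_1+\kappa_2 \pmod{2\pi}$, so $\Omega(\xi)\le\Omega_1+\Omega_2$. If $\xi<\gamma$, then $c_0\xi\le0.8\,\Omega(\xi)$, and hence $\Delta\le-0.2(\Omega_1+\Omega_2)\le-1.6/N$. Take $e=1$.

(c) *$j=0$ and $\sigma=(0,0)$ or $(1,0)$.* Since $|\kappa_1-k|<3\pi/2+\delta$, take $e=\operatorname{sign}n$.

(d) *$j=0$ and $\sigma=(1,-1)$.* Now $\xi=2\pi n+\kappa_1-\kappa_2$ is a nonzero multiple of $2\pi/N$ with the sign of $n$. If $|\xi|<\gamma$, then $\kappa_1,\kappa_2$ are near opposite ends of $[\delta,2\pi+\delta)$. Hence $\Omega_1-\Omega_2=\Omega'(\kappa)\xi$ for some $\kappa\in(0,2\delta)$, and
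$$|\Delta|\ge(\cos\delta-c_0)\,2\pi/N>1/N.$$
Take $e=\operatorname{sign}n$.

(e) *$j=0$ and $\sigma=(1,1)$.* Since $d_0\ge0$, smallness of $\Delta$ forces $n\le-1$. Thus $\xi\le\kappa_1+\kappa_2-2k-2\pi$. The tangent to $\Omega$ at $k+\pi$ gives
$$\Omega(\kappa)\le2c_0-\tfrac\nu2(\kappa-k-\pi)+2\delta\qquad(\kappa\in\Gamma).$$
Therefore $\Omega_1+\Omega_2\le4c_0+4\delta-\nu\xi/2$, and (5) yields
$$(c_0+\nu/2)\,\xi\le\Delta-4(\cos a-\sin a-\delta).$$
Take $e=-1$. ∎

### 3.2 Normal form

We write polynomials as sums, over ordered tuples, of monomials $\prod z_{\kappa_i}^{\sigma_i}$ of even degree with $\sum\sigma_i\kappa_i\in2\pi\mathbb Z$. Suppose the degree is $2m$ and the coefficients are bounded by one. By Young's inequality, the gradient has $\ell^1$ norm at most $C\|z\|_1^{2m-1}$, and the Hessian has operator norm at most $C\|z\|_1^{2m-2}$ on $\ell^2$. The Poisson bracket of two such polynomials has bounded coefficients, because the contracted index is determined by the others.

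Call a monomial *invariant* if (4) preserves it. Put $\varrho=N^{-(1+\eta)/2}$ and call a mode *outer* if $|\kappa-k|>\varrho$. Note that $N\varrho^2\to0$ and $\varrho/\varepsilon\ge N^{\eta/2}$.

**Lemma 2.** For each $K\ge2$ there is a real-analytic symplectic map $\Phi$, defined on a complex $\ell^1$ ball of radius $C^{-1}N^{-1/2}$ and commuting with the lattice symmetries, such that $\|\Phi(z)-z\|_1\le CN\|z\|_1^3$ and

$$h\circ\Phi=h_2+Z+Y+O\big((N\|z\|_1^2)^{K+1}\big).$$

The polynomials $Z,Y$ have terms of degrees $4,\dots,2K$, with real coefficients that are $O(N^{m-2})$ in degree $2m$. The polynomial $Z$ is invariant, and its quartic part is the invariant part of $h_4$. Every monomial of $Y$ has at least three outer factors.

*Proof.* For $m=2,\dots,K$, remove the noninvariant monomials of degree $2m$ whose divisor satisfies $|\sum\sigma_i\Omega(\kappa_i)|\ge\gamma/(2N)$. This is done by the time-one flow of a polynomial $\chi_m$ with imaginary coefficients of size $O(N^{m-1})$.

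Bracketing a term of degree $2m'$ with $\chi_m$ gives degree $2(m+m'-1)$ and coefficients $O(N^{m+m'-3})$. The coefficient bounds therefore persist. The vector field of $\chi_m$ is $O((N\|z\|_1^2)^{m-1}\|z\|_1)$, so the flows exist on the stated ball. Since $h\circ\Phi$ is bounded there, Cauchy's estimates give the remainder bound.

Let $Y$ collect the remaining noninvariant monomials. Suppose one of them has at most two outer factors, and include these among $\kappa_1,\kappa_2$. Define $l=(j,n)\neq0$ by

$$\sum\sigma_i=-2j,\qquad \sum\sigma_i(\kappa_i-\pi)=-2\pi n.$$

Its divisor equals $-\Delta+O(\varrho^2)$, so $|\Delta|\le\gamma/N$. But $\xi=-\sum_{i\ge3}\sigma_i(\kappa_i-k)=O(\varrho)$, contradicting Lemma 1. ∎

### 3.3 The breather of the normal form

Let $\lambda=(2\omega,2\pi c)$. Cover the image of $\mathcal P_N$ in the $\lambda$-plane by $O(N^6)$ squares of side $N^{-3}$, centered at points of that image. Fix one square $\Pi$. Until Sec. 5, the quantities $k,\nu,c_0,\varepsilon$ refer to its center, and $\lambda$ ranges within $2N^{-3}$ of the center.

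Solutions of the flow of $h_2+Z$ that follow (4) with $(\varphi,X)=(\omega t,ct)$ are critical points of

$$E=\omega M+cP-h_2-Z=\sum d(\kappa)|z_\kappa|^2-Z,$$

where

$$d(\kappa)=\omega+c(\kappa-\pi)-\Omega(\kappa)=d_0(\kappa)+\tfrac{\varepsilon^2}{8}\big(\nu+c_0(\kappa-k)\big)+O(N^{-3}).$$

Rescale by

$$s=\frac{\kappa-k}{\varepsilon},\qquad \tau=\frac{2\pi}{\varepsilon N},\qquad z_\kappa=\frac{\varepsilon\tau}{\sqrt{3\nu}}\,f(s).$$

We identify $f$ with a step function of mesh $\tau\to0$, extended by zero. Let $\mathcal X$ be the space with norm $\|(1+|s|)e^{|s|}f\|_{L^2}$. The critical point equation becomes

$$Df=2\mathcal C(f)+O(N\varepsilon^2),\qquad D=\frac{8d}{\nu\varepsilon^2}, \tag{6}$$

$$\mathcal C(f)(s)=\tau^2\sum_{s_1+s_2-s_3=s}g(s)g(s_1)g(s_2)g(s_3)\,f(s_1)f(s_2)\bar f(s_3),\qquad g=\sqrt{\Omega/\nu}.$$

Invariant monomials give convolutions, and $\mathcal X$ is a convolution algebra. Hence the error in (6) and its derivatives in $f$ are $O(N\varepsilon^2)=o(1)$ on bounded subsets of $\mathcal X$. Moreover, $|D|\asymp1+s^2$, while $D\to1+s^2$ and $g\to1$ locally uniformly.

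With $A(x)=\int f(s)e^{isx}ds$, the limiting equation is $-A''+A=2|A|^2A$. Its solution $A=\operatorname{sech}x$ corresponds to $f_0(s)=\frac12\operatorname{sech}(\pi s/2)$. The linearization acts on $A_1+iA_2$ through

$$L_+=-\partial_x^2+1-6\operatorname{sech}^2x,\qquad L_-=-\partial_x^2+1-2\operatorname{sech}^2x.$$

We use two facts from Weinstein [15]. The kernels of $L_+$ and $L_-$ are spanned by $\operatorname{sech}'$ and $\operatorname{sech}$, respectively. Also,

$$\langle L_+A_1,A_1\rangle+\langle L_-A_2,A_2\rangle>0 \tag{7}$$

for nonzero $H^1$ pairs with $A_1\perp\operatorname{sech},\operatorname{sech}'$ and $A_2\perp\operatorname{sech}$.

A prime on a parameter-dependent quantity will denote $d/dc$ along lines with $d\omega/dc=\pi-k$. In particular, $d'(\kappa)=\kappa-k$.

**Lemma 3.** There is a critical point $z^*(\lambda)$ of $E$, real for real $\lambda$ and holomorphic in $\lambda$. Its rescaling $f^*$ converges to $f_0$ in $\mathcal X$ and locally uniformly. In particular,

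$$\|z^*\|_1\le C\varepsilon,\qquad \sum_{\kappa\text{ outer}}|z^*_\kappa|\le Ce^{-N^{\eta/2}}. \tag{8}$$

For real $\lambda$, write the quadratic part of $E(z^*+\zeta)$ as $\langle\mathcal H\zeta,\zeta\rangle$, using the real $\ell^2$ inner product. Then

$$\mathcal H=d-W,\qquad \|W\|\le C\varepsilon^2,\qquad \|W'\|\le C\varepsilon.$$

The operator $\mathcal H$ vanishes on $\mathcal K=\operatorname{span}_{\mathbb R}\{iz^*,i\kappa z^*\}$, and

$$\langle\mathcal H\zeta,\zeta\rangle\ge C^{-1}\varepsilon^2\operatorname{dist}(\zeta,\mathcal K)^2\qquad\text{if }\langle\zeta,z^*\rangle=0. \tag{9}$$

*Proof.* Restrict (6) to real $f$ and write it as $f=\mathcal N(f)$ by dividing by $D$. Let $f_0^N$ be the step function sampling $f_0$. Dominated convergence gives $\mathcal N(f_0^N)-f_0^N\to0$ in $\mathcal X$.

Up to an operator of norm $o(1)$, the derivative of $\mathcal N$ at $f_0^N$ has a step kernel bounded by

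$$C(1+s^2)^{-1}\big(e^{-3|s-\tilde s|/2}+e^{-3|s+\tilde s|/2}\big).$$

These kernels converge pointwise. By dominated convergence, the operators converge in Hilbert–Schmidt norm on $\mathcal X$ to the corresponding operator $L$ of the limiting equation.

Real $f$ corresponds to even $A_1$ and odd $A_2$, which excludes both kernel vectors of $L_\pm$. Thus $1-L$ is invertible. The second derivative of $\mathcal N$ is locally bounded, so the contraction mapping theorem gives $f^*$. The same argument in the complexified space gives holomorphy in $\lambda$. Locally uniform convergence follows from (6) and Young's inequality.

Since $|D'/D|\le C/\varepsilon$, differentiating the fixed point equation gives $\|(z^*)'\|_1\le C$. The bounds on $W$ and $W'$ now follow from the coefficient bounds in Lemma 2. Invariance of $E$ under (4) gives $\mathcal H\mathcal K=0$.

It suffices to prove (9) for $\zeta\perp\mathcal K$. If it fails, there are rescaled vectors $f_N$ with unit $L^2$ norm that satisfy the three orthogonality conditions and on which the form of $8\mathcal H/(\nu\varepsilon^2)$ is at most $o(1)$. Then $\int(1+s^2)|f_N|^2$ is bounded. Pass to a weak limit $f$.

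The kernel convergence above, now in unweighted $L^2$ and with $(1+s^2)^{-1/2}$ in place of $(1+s^2)^{-1}$, shows that the potential term converges. The term $\int D|f_N|^2$ is lower semicontinuous, and the orthogonality conditions pass to the limit. Thus (7) forces $f=0$. The potential term then tends to zero, whereas $\int D|f_N|^2\ge C^{-1}$. This is a contradiction. ∎

## 4. Normal frequencies, resonances and stability

### 4.1 Coordinates near the breather

On the two adjacent modes nearest to $k$, Lemma 3 gives $z^*_\kappa\asymp1/N$. Write

$$z_\kappa=e^{-i(\varphi+(\kappa-\pi)X)}\zeta_\kappa,$$

with $\zeta_\kappa>0$ on these two modes. Their squared amplitudes are determined by $M$, $P$ and the other $\zeta_\kappa$, through a linear system whose inverse is $O(N)$. Define

$$\psi=(2\varphi,2\pi X),\qquad y=\Big(\frac{M-M(z^*)}2,\frac{P-P(z^*)}{2\pi}\Big).$$

Let $w$ collect $\sqrt2$ times the real and imaginary parts of $\zeta_\kappa-z^*_\kappa$ for the other modes. These coordinates are canonical, since

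$$-\sum\operatorname{Im}(\bar z\,dz)=M\,d\varphi+P\,dX-\sum\operatorname{Im}(\bar\zeta\,d\zeta).$$

The coordinate map is holomorphic for $|\operatorname{Im}\psi|,|y|,|w|<N^{-5}$, where it satisfies $\|z\|_1\le C\varepsilon$. Translations of $\psi$ by $2\pi\mathbb Z^2$ are lattice symmetries, so the Hamiltonian is periodic in $\psi$.

Give $w$ weight one and $y$ weight two. Since $E$ is independent of $\psi$ and critical at $y=w=0$, we obtain, up to a constant,

$$h\circ\Phi=\lambda\cdot y-\tfrac12\langle S(\lambda)w,w\rangle+G+R,\qquad |R|\le CN^{-2\eta K}. \tag{10}$$

Here $G$ has weight at least three. To place $Y$ in this decomposition, replace $z^*_\kappa$ by zero in all its outer factors. The result is $O(|w|^3)$ and belongs to $G$. By (8), the difference belongs to $R$.

The form $\frac12\langle Sw,w\rangle$ is the restriction of $\langle\mathcal H\zeta,\zeta\rangle$ to the tangent space of $\{\psi=y=0\}$. A vector in this space satisfies $\langle\zeta,z^*\rangle=0$ and is real on the two distinguished modes. Evaluating imaginary parts on those modes gives $\operatorname{dist}(\zeta,\mathcal K)\ge N^{-C}\|\zeta\|$. By (9) and Cauchy's estimates, there is therefore an absolute constant $C_0$ such that, with $\Lambda=N^{C_0}$,

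$$\|S\|\le\Lambda,\qquad |G|\le\Lambda,\qquad S\ge\Lambda^{-1}\ \text{ for real }\lambda. \tag{11}$$

We take $C_0\ge6$ large enough that $\Lambda$ also bounds the Lipschitz constant of the coordinate map on a smaller domain of radius $1/\Lambda$.

Let $J$ be the standard symplectic matrix. Since $S>0$, the matrix $JS$ is diagonalizable with eigenvalues $\pm i\mu_i$, where $\mu_i>0$. These *normal frequencies* are the positive eigenvalues of the Hermitian matrix $iS^{1/2}JS^{1/2}$. By Rellich's theorem [16], they can be labelled analytically along each real line in $\Pi$, even through crossings.

### 4.2 Variation of the normal frequencies

**Lemma 4.** The set $\Gamma_i=\{\kappa\in\Gamma:|d(\kappa)-\mu_i|\le\varepsilon^2\log N\}$ is nonempty, and $\mu_i'$ is within $o(1)$ of the convex hull of $\Gamma_i-k$.

*Proof.* The numbers $\pm i\mu_i$ are also the nonzero eigenvalues of the full linearized equation $i\dot\zeta=-\mathcal H\zeta$. Complexify it by treating $(\zeta,\bar\zeta)$ as an independent pair $v=(v^+,v^-)$. Then $\mathcal H$ is Hermitian, and the eigenvalue problem for $\mu=\mu_i$ is

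$$\mathcal Hv=\mu\mathcal Jv,\qquad \mathcal J=\operatorname{diag}(1,-1).$$

Take unit eigenvectors at nearby parameters, and let $v$ be a limit of them. Pairing the eigenvalue equations with $v$ and passing to the limit in the difference quotient gives

$$\mu'\langle\mathcal Jv,v\rangle=\langle\mathcal H'v,v\rangle=\langle(\kappa-k)v,v\rangle+O(\varepsilon). \tag{12}$$

Suppose first that $\mu>\frac12\varepsilon^2\log N$. The eigenvalue equation gives

$$\|(d+\mu)v^-\|+\|(d-\mu)v^+\|\le C\varepsilon^2.$$

Both $v^-$ and the part of $v^+$ outside $\Gamma_i$ are therefore $o(1)$. The conclusion follows from (12).

Now suppose that $\mu\le\frac12\varepsilon^2\log N$. The mode nearest to $k$ belongs to $\Gamma_i$, so it suffices to prove $\mu'=o(1)$.

Decompose $v=v^0+v^\perp$ orthogonally, with $v^0$ in the complexification of $\mathcal K$. For every $\tilde v$ in that space,

$$\langle\mathcal Jv,\tilde v\rangle=\mu^{-1}\langle\mathcal Hv,\tilde v\rangle=0,\qquad \langle\mathcal J\tilde v,\tilde v\rangle=0.$$

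Thus $v$ satisfies the constraint in (9), and $\langle\mathcal Jv,v\rangle=\langle\mathcal Jv^\perp,v^\perp\rangle$. Consequently,

$$\mu\|v^\perp\|^2\ge\mu\langle\mathcal Jv,v\rangle\ge C^{-1}\varepsilon^2\|v^\perp\|^2.$$

Since $v^\perp\ne0$, we have $\mu\ge C^{-1}\varepsilon^2$. Convergence of $f^*$ in $\mathcal X$ gives $\|dv^0\|\le C\varepsilon^2\|v^0\|$, whence

$$\mu\|v^0\|^2=\langle v^\perp,\mathcal H\mathcal Jv^0\rangle\le C\varepsilon^2\|v^\perp\|\,\|v^0\|.$$

It follows that $\|v^\perp\|\ge C^{-1}$ and $\langle\mathcal Jv,v\rangle\ge(C\log N)^{-1}$. Finally,

$$\|(\kappa-k)v\|^2\le C\langle dv,v\rangle\le C\varepsilon^2\log N.$$

Equation (12) gives $|\mu'|\le C\varepsilon(\log N)^{3/2}=o(1)$. ∎

### 4.3 Measure of the resonances

Let $\Sigma(\lambda)$ be the set of all $\sigma_1\mu_i+\sigma_2\mu_{i'}$ with $\sigma_1,\sigma_2\in\{0,\pm1\}$.

**Lemma 5.** For every $l\ne0$ and $\alpha>0$,

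$$\operatorname{meas}\{\lambda\in\Pi:\operatorname{dist}(l\cdot\lambda,\Sigma(\lambda))\le\alpha\}\le\Lambda|l|\alpha. \tag{13}$$

*Proof.* On a line with $d\omega/dc=\pi-k$, consider $F=l\cdot\lambda+\sigma_1\mu_i+\sigma_2\mu_{i'}$. We claim that

$$|F|\le\gamma/(2N)\quad\Longrightarrow\quad|F'|\ge\gamma/2. \tag{14}$$

By Lemma 4, the normal frequencies and their derivatives are bounded. Also, $\det(\lambda,\lambda')=4\pi\nu+o(1)$. Hence $|F|+|F'|\ge1$ whenever $|l|\ge C$, which proves (14) for these $l$.

For $|l|<C$ we have $F=\Delta+O(\varepsilon^2\log N)=\Delta+o(1/N)$ for every $(\kappa_1,\kappa_2)\in\Gamma_i\times\Gamma_{i'}$. If $|F|\le\gamma/(2N)$, Lemma 1 gives $e\xi\ge\gamma$ for all these pairs, with the same sign $e$. By Lemma 4, $F'$ is within $o(1)$ of their convex hull. This proves (14).

Let $\alpha\le\gamma/(4N)$. The function $F$ is monotone on each component of $\{|F|<\gamma/(2N)\}$. Since $|F'|\le C|l|$, at most $C|l|$ such components meet $\{|F|\le\alpha\}$. Each contributes length at most $4\alpha/\gamma$. Summing over the $O(N^2)$ functions $F$ and using Fubini's theorem gives (13). For larger $\alpha$, the right side of (13) exceeds the area of $\Pi$. ∎

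## 5. Exact breathers and their wings

We now prove the Theorem using the Proposition in the Appendix, which supplies an absolute constant $A$. Choose

$$B=\max(\Lambda^A,\Lambda N^{b+10}),$$

and then choose $K$ so that $|R|\le B^{-A}$ in (10). This is possible because $C_0$ does not depend on $K$. The remaining hypotheses are (11) and (13).

**Parameters.** The Proposition gives an invariant torus with frequency $\lambda_*$ for each $\lambda\in\Pi_*$. The map $\lambda\mapsto\lambda_*$ moves points by at most $1/B$ and multiplies distances by at least $1-1/B$. Its image therefore covers $\Pi$ up to measure $C/B$.

Let $\mathcal G_N$ consist of the points of $\mathcal P_N$ whose frequency vector lies in one of these images. The Jacobian of $(V,\varepsilon)\mapsto\lambda$ has modulus at least $\varepsilon/C$. Hence

$$\operatorname{meas}(\mathcal P_N\setminus\mathcal G_N)\le CN^7/B\le N^{-b}.$$

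From now on, $V,\varepsilon,\omega,c$ refer to $\lambda_*$. The changes from the central values are $O(N^{-3})$ in $a$ and $O(N^{-2})$ in $\varepsilon$, and do not affect the estimates below.

**Existence.** Since $0\in\Sigma_*$, the Proposition gives $l\cdot\lambda_*\neq0$ for $l\ne0$. Thus $V$ is irrational.

Lift the torus to an analytic family of lattice states $q(\varphi,X)$, on which the flow is $(\dot\varphi,\dot X)=(\omega,c)$. The map $\Phi$ commutes with the lattice symmetries, and the KAM transformation commutes with translations by $2\pi\mathbb Z^2$. Therefore

$$q_n(\varphi+\pi,X)=-q_n(\varphi,X),\qquad q_n(\varphi,X+1)=-q_{n-1}(\varphi,X).$$

Setting $Q(x,\theta)=q_0(\theta,-x)$ gives (2), with the required periods.

**Core.** In $\ell^1$, the torus is within $C\Lambda/B$ of the image under $\Phi$ of the orbit (4) of $z^*$. Since $\Phi(z)-z=O(N\varepsilon^3)=o(\varepsilon)$ there, Lemma 3 yields

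$$U(x,\theta)=\sqrt{2/3}\;\varepsilon\operatorname{Re}\Big[e^{-i(\theta+2ax)}\sum_s\tau f_0(s)e^{is\varepsilon x}\Big]+o(\varepsilon).$$

By Poisson summation, the sum equals $\operatorname{sech}(\varepsilon x)+O(e^{-\varepsilon N/2})$ for $|x|\le N/2$. This proves statement 2.

**Wings.** Replace $\Phi$ by its Taylor polynomial of degree $2K+1$ and discard the outer modes of $z^*$. This approximates $U$ uniformly, to within $O(N^{-b-1})$, by a combination of the Fourier modes

$$e^{i[(j(k-\pi)+\xi)x-j\theta]},\qquad j\text{ odd},\quad |j|\le2K+1,\quad |\xi|\le C\varrho. \tag{15}$$

The equations of motion for the strain give

$$(\omega\partial_\theta-c\partial_x)^2U=-F(x+1,\theta)-2F(x,\theta)-F(x-1,\theta),\qquad F=U+U^3.$$

For odd $j$ and small $\xi$, this reads $\widehat U=m_j(\xi)\widehat{U^3}$, where

$$m_j(\xi)=\frac{\Omega^2(jk+\xi)}{(1+\varepsilon^2/8)^2(j\nu+c_0\xi)^2-\Omega^2(jk+\xi)}.$$

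Choose a fixed smooth cutoff $\chi(\xi)$ with small support, equal to one near zero. On its support the denominator is bounded away from zero for $|j|\ge3$. For $j=\pm1$ it is comparable to $\varepsilon^2+\xi^2$, has first derivative $O(\varepsilon+|\xi|)$, and has bounded higher derivatives. Hence

$$|\partial_\xi^p(\chi m_j)|\le C_p(\varepsilon+|\xi|)^{-2-p}.$$

Integration by parts bounds the inverse Fourier transform of $\chi m_j$ by $C\varepsilon^{-1}(1+\varepsilon|x|)^{-b-2}$.

The multiplier $\chi$, restricted to odd $|j|\le2K+1$, is bounded on $L^\infty$ and fixes the modes (15). It therefore changes $U$ by $O(N^{-b-1})$.

Put $\rho(x)=(1+\varepsilon\operatorname{dist}(x,N\mathbb Z))^b\le N^b$. The kernel bound and the inequality $\rho(x)\le\rho(x-\tilde x)(1+\varepsilon|\tilde x|)^b$ give

$$\|\rho U\|_\infty\le C\varepsilon^{-2}\|\rho U^3\|_\infty+C/N.$$

By statement 2, we can fix $x_0$ so large that $C\varepsilon^{-2}U^2\le1/2$ wherever $\varepsilon\operatorname{dist}(x,N\mathbb Z)\ge x_0$. In the remaining region, $\varepsilon^{-2}\rho|U|^3\le C\varepsilon$. Thus

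$$\|\rho U\|_\infty\le\tfrac12\|\rho U\|_\infty+C\varepsilon,$$

which proves statement 3.

**Stability.** In the final coordinates (16), the variational equations are

$$\delta\dot y=0,\qquad \delta\dot w=-JS_*\delta w+b_1(\psi)\delta y,\qquad \delta\dot\psi=b_2(\psi)\delta y+b_3(\psi)\delta w,$$

with analytic periodic coefficients. By (17) and the invertibility of $S_*$, the second equation has a quasi-periodic particular solution. Its homogeneous solutions are bounded because $S_*>0$. Hence $\delta w$ is bounded and $\delta\psi$ grows at most linearly. The center of mass also grows at most linearly. This proves statement 4 and completes the proof. ∎

## 6. Conclusions

Commensurability is not necessary for exact breather motion in the β-FPU ring. In the small-amplitude regime considered here, almost every period-wise velocity below $V_*$ is realized by linearly stable breathers. Resonances with phonons remove only a very small set of parameters.

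The result is asymptotic and says nothing about the particular rings with $N=60$ computed in [7]. It also does not describe the solutions inside the resonance gaps, where that work found multivalued energy curves. The bound $V_*$ comes from case (e) of Lemma 1: at $k=\pi/2$, two carrier phonons become resonant with two phonons of wave number $k+\pi$. Larger velocities, amplitudes of order one, and incommensurate motion on the infinite β-FPU lattice require further ideas.

## Appendix: Persistence of the invariant torus

The iteration follows the classical scheme for elliptic tori [17, 18]. As in [19], the normal matrix is not required to be diagonal. We give the proof because we need multiple normal frequencies and polynomial dependence on the dimension.

Let $\mathcal D(\rho)=\{|\operatorname{Im}\psi|,|y|,|w|<\rho\}$, with $\psi$ a pair of angles and with maximum norms on the coordinates.

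**Proposition.** There is an absolute constant $A$ such that the following holds for $\Lambda\ge A$ and $B\ge\Lambda^A$. Let $\Pi\subset\{|\lambda|\le\Lambda\}$ be a closed square of side at most one, and let $\dim w\le\Lambda$. Suppose that

$$h=\lambda\cdot y-\tfrac12\langle S(\lambda)w,w\rangle+G+R$$

is real on real arguments and holomorphic on $\mathcal D(2/\Lambda)$, for $\lambda$ in the complex $2/\Lambda$-neighborhood of $\Pi$. Assume that $G$ has weight at least three, that $|R|\le B^{-A}$, and that (11) and (13) hold.

Then there are a compact set $\Pi_*\subset\Pi$ with $\operatorname{meas}(\Pi\setminus\Pi_*)\le1/B$ and a map $\lambda\mapsto\lambda_*$ on $\Pi_*$, such that $\lambda_*-\lambda$ has supremum and Lipschitz constant at most $1/B$. For each $\lambda\in\Pi_*$ there is a real-analytic symplectic map $\Psi$ on $\mathcal D(1/\Lambda)$, with $|\Psi-\mathrm{id}|\le1/B$, such that

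$$h\circ\Psi=\text{const}+\lambda_*\cdot y-\tfrac12\langle S_*w,w\rangle+G_*. \tag{16}$$

Here $S_*>0$ and $G_*$ has weight at least three. The set $\Sigma_*$ associated with $S_*$ satisfies

$$\operatorname{dist}(l\cdot\lambda_*,\Sigma_*)\ge\tfrac12\min(B^{-10},|l|^{-8})\qquad(l\ne0). \tag{17}$$

*Proof.* Here $C$ denotes absolute constants independent of $A$, which is chosen last. Put

$$B_r=B^{(3/2)^r},\qquad \rho_0=2/\Lambda,\qquad \rho_{r+1}=\rho_r-10/B_r.$$

Then $\rho_r$ stays bounded away from $1/\Lambda$ from above. Let $\mathcal U_0$ be the given complex neighborhood. Let $\Pi_0$ consist of the $\lambda\in\Pi$ with $\operatorname{dist}(l\cdot\lambda,\Sigma)\ge B^{-2}$ for $0<|l|\le\Lambda^5$. By (13), this removes measure at most $C\Lambda^{16}B^{-2}\le1/(2B)$.

*Inductive hypothesis.* On $\mathcal D(\rho_r)\times\mathcal U_r$, the Hamiltonian is, up to a constant,

$$h_r=\mathsf N_r+G_r+R_r,\qquad \mathsf N_r=\lambda_r\cdot y-\tfrac12\langle S_rw,w\rangle,\qquad |R_r|\le B_r^{-A},$$

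where $G_r$ has weight at least three. At each earlier step $p$, the increments of $\lambda_p,S_p,G_p$ were at most $B_p^{C-A}$. In particular, $|G_r|\le2\Lambda$, and $(2\Lambda)^{-1}\le S_r\le2\Lambda$ on $\Pi_r$.

Define

$$\Pi_{r+1}=\{\lambda\in\Pi_r:\operatorname{dist}(l\cdot\lambda_r,\Sigma_r)\ge B_r^{-10}\text{ for }0<|l|\le B_r^2\},$$

and let $\mathcal U_{r+1}$ be its complex $B_r^{-20}$-neighborhood.

Each increment at step $p$ is holomorphic on $\mathcal U_{p+1}$. Cauchy's estimate for nearby points, and the supremum bound for distant ones, show that its Lipschitz constant on $\Pi_{p+1}$ is at most $B_p^{C-A}$. Cauchy's estimate also bounds the derivatives of $\lambda_r,S_r$ on $\mathcal U_{r+1}$ by $C\Lambda^2$.

*Inverting the linear operator.* The operator $\{\mathsf N_r,\cdot\}$ preserves weight and Fourier index. Consider its restriction to weight at most two and index $0<|l|\le B_r^2$.

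For real $\lambda$, use the variable $S_r^{1/2}w$. The operator becomes skew-Hermitian, with eigenvalues in $\pm i(l\cdot\lambda_r+\Sigma_r)$. On $\Pi_{r+1}$ its inverse therefore has norm at most $\Lambda^CB_r^{10}$. Passing to $\mathcal U_{r+1}$ changes the operator by at most $\Lambda^CB_r^{-18}$, so a Neumann series preserves this bound up to a factor of two. For $l=0$ and weight one, the operator is invertible with bound $\Lambda^C$ because $S_r$ is.

*The step.* Let $\mathsf T$ be the Taylor projection onto weights at most two. Let $[\,\cdot\,]_r$ denote Fourier truncation to $|l|\le B_r^2$. We solve

$$\{\mathsf N_r,F\}+\big[\mathsf T(R_r+\{G_r,F\})\big]_r=\widehat{\mathsf N}, \tag{18}$$

where $F=F_0+F_1+F_2$ is decomposed by weight. The right side consists of the angular averages of weights zero and two.

Bracketing with $G_r$ raises weight by at least one. Thus (18) is triangular and determines $F_0,F_1,F_2$ successively, with $F_0,F_2$ of zero average. Each of the three stages uses the inverse just constructed and Cauchy estimates on a domain reduced by at most $2/B_r$. All dimensional factors are powers of $\Lambda\le B_r$. Consequently,

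$$|F|+|\widehat{\mathsf N}|\le B_r^{C-A}.$$

The time-one map $\Psi_r$ of $F$ sends $\mathcal D(\rho_{r+1})$ into $\mathcal D(\rho_r)$ and is within $B_r^{C-A}$ of the identity in $C^1$. In $h_{r+1}=h_r\circ\Psi_r$, set

$$\mathsf N_{r+1}=\mathsf N_r+\widehat{\mathsf N},\qquad G_{r+1}=G_r+(1-\mathsf T)(R_r+\{G_r,F\}),$$

discarding the constant in $\widehat{\mathsf N}$. The new remainder consists of the Fourier tail omitted from (18), the bracket $\{R_r,F\}$, and the second-order Taylor remainder of the flow. Therefore

$$|R_{r+1}|\le B_r^C\big(e^{-B_r}+B_r^{-2A}\big)\le B_r^{-3A/2}=B_{r+1}^{-A}$$

for large $A$. This closes the induction.

*Convergence.* On $\Pi_*=\bigcap\Pi_r$, the increments and their Lipschitz constants are summable, and $\Psi_0\circ\cdots\circ\Psi_r$ converges. This gives (16) and the stated bounds. For a given $l$, take the first $r$ with $|l|\le B_r^2$. Later increments change the divisor by less than $B_r^{-10}/2$, while $B_r^{10}\le\max(B^{10},|l|^{15/2})$. This gives (17).

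*Measure.* Order the normal frequencies increasingly. Weyl's inequality for $iS_r^{1/2}JS_r^{1/2}$ shows that the elements of $\Sigma_r$ have Lipschitz constants at most $\Lambda^4$ on $\Pi_r$. It also shows that they differ from the initial ones by at most $B^{C-A}$. By the choice of $\Pi_0$, indices with $|l|\le\Lambda^5$ remove no further parameters.

For $|l|>\Lambda^5$ and $m\in\Sigma_r$, the function $l\cdot\lambda_r-m$ increases at rate at least $|l|/2$ along lines in $\Pi_r$ parallel to $l$. Each pair $(l,m)$ thus removes measure at most $CB_r^{-10}$. There are at most $C\Lambda^2B_r^4$ pairs, so step $r$ removes at most $B_r^{-5}$. The total measure removed is at most $1/B$. ∎
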